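# Kolmogorov Widths and Rational Surrogates for High-Frequency Maxwell Scattering by Uncertain Lipschitz Obstacles

Claude

*Autonomous unpublished manuscript*

**Abstract.** We estimate the dimension of a reduced model for electromagnetic scattering at wavenumber $\kappa$ by a family of perfectly conducting Lipschitz obstacles. The family depends on countably many parameters with $\ell^p$-summable weights, $p<1$. Its deformations may be large compared with the wavelength, and its members may be trapping. We prove that one space of dimension $n$ approximates the surface currents of all obstacles and all incident fields with error at most $C(\kappa^2/n)^{1/p-1/2}$, relative to the size of the field within distance $2/\kappa$ of the surface. The constant is independent of $\kappa$. The same bound holds for the near field, for which both exponents are optimal. In the volume, $\kappa^2$ is replaced by $\kappa^3$. In contrast, sparse polynomial expansions of the solution can require a number of terms that is exponential in a power of $\kappa$.

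We then construct a surrogate that is rational in the parameters, has size polynomial in $\kappa$, and is accurate with high probability under arbitrary trapping. For finitely many parameters it has $\kappa^3$ unknowns, up to logarithms. The proofs rest on a factorization of Maxwell fields through compact operators that are shape holomorphic uniformly in $\kappa$.

## 1. Introduction

We study time-harmonic electromagnetic waves scattered by a perfect conductor whose Lipschitz boundary depends on many parameters. Uncertainty quantification and shape inversion require the solution for a large number of these shapes, and one would like to replace the scattering problem by a small model valid for the whole family. We ask how small such a model can be when the wavenumber $\kappa$ is large.

The established approach is to prove that the solution depends holomorphically on the shape and to expand it in polynomials. At fixed $\kappa$, this gives rates that do not depend on the number of parameters [7]. Two difficulties arise as $\kappa$ grows. First, complex deformations turn phases into growing exponentials, so the solution stays bounded only within a distance of order $\kappa^{-1}$ from the real shapes. Second, a trapping obstacle can bring poles of the solution map much closer still.

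We show that neither difficulty affects the dimension of the best linear approximation spaces. Shape holomorphy remains the main tool, but we apply it to different operators.

### 1.1. Previous Work

Shape holomorphy of Maxwell fields was proved in [17]. For the electric field integral equation (EFIE), it was proved on $C^{1,1}$ surfaces in [11, 13], and on Lipschitz surfaces by Henríquez [12], building on [14]. The last result is our starting point. Its operator bounds contain a factor $e^{C\kappa\delta}$, where $\delta$ is the size of the complex neighborhood. Its conclusions about the current hold at a fixed wavenumber that is not an interior resonance of any admissible shape.

Frequency-explicit holomorphy of solutions is known for nontrapping Helmholtz problems, on neighborhoods of size $\kappa^{-1}$ [16, 22]. Hiptmair, Schwab, and Spence [16, Section 1] conclude that provably robust polynomial surrogates require deformations no larger than the wavelength. They also note that no viable surrogate is available in the presence of quasi-resonances, and that it is unclear how to extend rational approximation, as in [4], from one parameter to many.

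The accuracy of reduced bases is governed by Kolmogorov widths [9]. Widths of holomorphic images are studied in [8, 19], and shape holomorphy is used to bound widths for wave problems in [15, 23]. The constants in this approach come from the holomorphic extension of the solution map and inherit both difficulties described above. For a fixed medium, lower bounds that grow with $\kappa$ are given in [10]. We know of no earlier width bound for shape-parametric scattering that combines dimension-independent rates with polynomial dependence on $\kappa$.

Several of our tools are borrowed. Iterating an interior estimate over nested regions is the method of [1, 2], where the coefficient is fixed. Adding absorption to obtain uniform estimates is familiar from shifted Laplacian preconditioning. Lemma 3.1 is a localized form of the usual compactness argument based on regular decompositions. Polynomial resolvent bounds at most frequencies are due to [18]. The Maxwell version that we need, Lemma 5.2, is an auxiliary result obtained by a classical trace class argument [3, 5].

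### 1.2. Contributions

Put $s=1/p-1/2$, where $p$ is the summability exponent of the deformations. Our main result, Theorem 4.2, states that all transported Maxwell fields of the family can be approximated in a boundary layer of thickness $\ell\ge\kappa^{-1}$ by one space of dimension $n$, with relative error

$$
C\,(\kappa^3\ell/n)^{s}.
$$

The error is measured against the norm of the field in the layer of thickness $2\ell$. There is no nontrapping or nonresonance hypothesis, and the deformations need not be small. With $\ell=\kappa^{-1}$, the EFIE currents are approximated to tolerance $\varepsilon$ in dimension $C\kappa^2\varepsilon^{-1/s}$ (Corollary 4.4). With $d$ parameters, the dimension is $C\kappa^2\log^{d+14}(2/\varepsilon)$. In particular, the power of $\kappa$ does not depend on the number of parameters.

Theorem 4.6 shows that the factor $\kappa^2$ is necessary and that the exponent $s$ is optimal for the near field. Proposition 4.7 shows that sparse polynomial approximation of the current admits no bound polynomial in $\kappa$, even for a convex obstacle.

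We also show that the standard minimal residual reduced basis method turns these spaces into a rational surrogate (Theorem 5.1). If the size of the obstacle is among the uncertain parameters, a model of size polynomial in $\kappa$ is accurate with high probability at every wavenumber (Corollary 5.3). Without this assumption, the same holds at most wavenumbers. This answers the electromagnetic version of the question in [16] on rational surrogates in many parameters.

The main idea is to write each solution as $u=\mathsf S\mathsf K_1\cdots\mathsf K_\mu u$ near the boundary. The factors are built from a strongly absorbing problem, so they are shape holomorphic uniformly in $\kappa$. Each $\mathsf K_i$ has only about $\kappa^3\ell$ significant singular values. We expand these factors in polynomials, and never the solution itself.

### 1.3. Outline

Section 2 describes the family of obstacles and the transported equations. Section 3 constructs the factorization. Section 4 contains the upper and lower bounds for the widths, and Section 5 treats the rational surrogate. Section 6 lists some open questions.

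### 1.4. Notation

We write $B_R$ for the ball of radius $R$ centered at the origin. Inner products are sesquilinear, and $\|\cdot\|$ is the $L^2$ norm or the operator norm. The singular values of a compact operator $X$ are $\sigma_1(X)\ge\sigma_2(X)\ge\cdots$, and $\|X\|_q=(\sum_j\sigma_j(X)^q)^{1/q}$ defines the Schatten class $\mathfrak S_q$ for $q>0$. We use Hölder's inequality for these classes, and the inequality [20]

$$
\operatorname{tr}(X+Y)^q\le\operatorname{tr}X^q+\operatorname{tr}Y^q,\qquad X,Y\ge0,\quad 0<q\le1. \tag{1.1}
$$

The constants $C,c>0$ may change from line to line. They depend only on the reference domain and on the data of Subsection 2.1. They never depend on the wavenumber, the layer thickness, the parameter $y$, the incident field, or the dimension of an approximation space.

## 2. Preliminaries

Subsection 2.1 introduces the admissible shapes. In Subsection 2.2 we move the scattering problem to a fixed domain, and in Subsection 2.3 we record the polynomial expansions used later.

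### 2.1. Domain Transformations

Let $\widehat D\Subset B_{R_0}$, $R_0\ge1$, be a Lipschitz domain with connected boundary $\widehat\Gamma$, and put $R=4R_0$. Let $r_*-\mathrm{Id}$ and $\psi_j$, $j\ge1$, belong to $W^{1,\infty}(\mathbb R^3;\mathbb R^3)$ and vanish outside $B_{R_0}$. Fix $\beta\in[0,1/2]$ and a real function $\zeta\in C_0^\infty(B_{R/2})$ equal to one on $B_{R_0}$. For $y=(y_j)_{j\ge0}\in\mathbb U=[-1,1]^{\mathbb N_0}$, define

$$
r_y=(1+\beta y_0\zeta)\Big(r_*+\sum_{j\ge1}y_j\psi_j\Big),\qquad D_y=r_y(\widehat D). \tag{2.1}
$$

For $\beta=0$ these are affine families of the kind considered in [12, Section 5]. For $\beta>0$, the parameter $y_0$ dilates the obstacle by the factor $1+\beta y_0$.

**Assumption 2.1.**

1. We have $\|\psi_j\|_{W^{1,\infty}}\le b_j$, where $(b_j)\in\ell^p$ for some $p\in(0,1)$.
2. Each $r_y$ is a bijection of $\mathbb R^3$, and the Lipschitz constants of $r_y$ and $r_y^{-1}$ are bounded uniformly in $y$.
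3. Each $D_y$ is a Lipschitz domain.

This assumption is in force throughout, as is $\kappa\ge1$. We say that the family *has $d$ parameters* if $\psi_j=0$ for $j\ge d$.

### 2.2. The Transported Maxwell System

Let $\Omega=\mathbb R^3\setminus\overline{\widehat D}$, $\Omega_\rho=\Omega\cap B_\rho$, and $\mathcal H=L^2(\Omega;\mathbb C^6)$. The operator

$$
M(E,H)=(i\operatorname{curl}H,\,-i\operatorname{curl}E),\qquad \mathcal D=H_0(\operatorname{curl},\Omega)\times H(\operatorname{curl},\Omega),
$$

is self-adjoint in $\mathcal H$ with domain $\mathcal D$. We put $M_\kappa=\kappa^{-1}M$ and

$$
\|u\|_{\kappa,G}^2=\|u\|_{L^2(G)}^2+\|M_\kappa u\|_{L^2(G)}^2 .
$$

The space $\mathcal D$ carries the norm $\|\cdot\|_\kappa=\|\cdot\|_{\kappa,\Omega}$. For a bounded Lipschitz function $\chi$,

$$
M_\kappa(\chi u)=\chi M_\kappa u+C_\chi u,\qquad C_\chi(E,H)=\kappa^{-1}(i\nabla\chi\times H,\,-i\nabla\chi\times E). \tag{2.2}
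$$

An *incident field* is a solution of $M_\kappa u^{\rm inc}=u^{\rm inc}$ in $\mathbb R^3$. The *total field* $u_y=(E_y,H_y)$ solves the same equation outside $D_y$, the tangential trace of $E_y$ vanishes on $\partial D_y$, and $u_y-u^{\rm inc}$ satisfies the Silver–Müller condition. Fields satisfying this condition are called outgoing.

We use the following facts from [21]. For every positive wavenumber and every compactly supported $L^2$ source, the exterior problem has a unique outgoing solution. This solution depends continuously on the source, and it is the limit in $L^2_{\rm loc}$ of the solutions obtained by giving the wavenumber a small positive imaginary part. Uniqueness follows from Rellich's lemma, since the exterior is connected.

Apply the pullback $v\mapsto(Dr_y)^{\mathsf T}(v\circ r_y)$ to both $E_y$ and $H_y$. By [17, Lemma 2.2], the resulting field $\widehat u_y=(\widehat E_y,\widehat H_y)$ lies locally in $\mathcal D$ and satisfies

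$$
M_\kappa\widehat u_y=A_y\widehat u_y,\qquad A_y=\det(Dr_y)\,(Dr_y)^{-1}(Dr_y)^{-\mathsf T},
$$

where $A_y$ acts on each of the two components.

The transported current is $\widehat{\jmath}_y=\mathbf n\times\widehat H_y\in\widehat X=H^{-1/2}(\operatorname{div}_{\widehat\Gamma},\widehat\Gamma)$. Since $r_y$ is bi-Lipschitz across $\widehat\Gamma$, this is the Piola transform, in the sense of [12], of the physical current that solves the EFIE. We give $\widehat X$ the Hilbert norm

$$
|\widehat\jmath\,|_\kappa^2=\min\big\{\|v\|^2+\kappa^{-2}\|\operatorname{curl}v\|^2:\ v\in H(\operatorname{curl},\Omega),\ \mathbf n\times v=\widehat\jmath\,\big\}.
$$

### 2.3. Legendre Expansions

For $c_*>0$, let $\mathfrak A$ be the set of $A=\operatorname{diag}(A_1,A_2)$ with $A_k\in L^\infty(\Omega;\mathbb C^{3\times3})$, such that $\|A\|_\infty<1/c_*$ and the least eigenvalue of $(A+A^*)/2$ has essential infimum larger than $c_*$. This set is open. For a finitely supported multi-index $\nu$, let $P_\nu$ be the tensor Legendre polynomial normalized by $\max_{\mathbb U}|P_\nu|=1$.

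**Lemma 2.2.** *There are $c_*>0$ and a positive sequence $(a_\nu)\in\ell^p$ with the following property. We have $A_y\in\mathfrak A$ for all $y$. If $\Phi$ is a holomorphic map from $\mathfrak A$ into a Banach space, bounded by $\Theta$, then*

$$
\Phi(A_y)=\sum_\nu P_\nu(y)\Phi_\nu,\qquad\|\Phi_\nu\|\le\Theta a_\nu,\qquad y\in\mathbb U .
$$

*If the family has $d$ parameters, one may take $\nu\in\mathbb N_0^d$ and $a_\nu=Ce^{-c|\nu|}$.*

*Proof.* Put $b_0=1$. Formula (2.1) makes sense for complex parameters $z$, and $\|r_z-r_y\|_{W^{1,\infty}}\le C\sum_jb_j|z_j-y_j|$ whenever this sum is at most one. The matrices $Dr_y(x)$ lie in a compact set of real matrices with positive determinant. On this set the rational map $F\mapsto\det(F)F^{-1}F^{-\mathsf T}$ has positive definite values. Hence there are $c_*,\delta>0$ such that $A_z\in\mathfrak A$ whenever $\sum_jb_j\operatorname{dist}(z_j,[-1,1])\le\delta$.

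Thus $y\mapsto\Phi(A_y)$ is continuous and $(b,p,\delta)$-holomorphic in the sense of [7], with bound $\Theta$. The expansion is given by [7, Theorem 2.2], whose proof bounds the coefficients by $\Theta$ times an $\ell^p$ sequence that depends only on $b$, $p$, and $\delta$. The last assertion is the classical estimate on a fixed product of Bernstein ellipses. ∎

## 3. Reproducing Operators in a Boundary Layer

In this section we construct operators that reproduce Maxwell fields and are holomorphic on $\mathfrak A$ with bounds uniform in $\kappa$. Subsection 3.1 provides the compactness estimate, and Subsection 3.2 the construction. We set

$$
\Sigma_t=\{x\in\Omega:\operatorname{dist}(x,\widehat\Gamma)<t\},\qquad \kappa^{-1}\le\ell\le3R,\qquad N=\kappa^3\ell .
$$

### 3.1. Quantitative Compactness

For $F=(F_1,F_2)\in\mathcal H$ and $g\in L^2(\Omega;\mathbb C^2)$, we write $\operatorname{div}F=g$ if $(F_k,\nabla\varphi)=-(g_k,\varphi)$ for all $\varphi\in H_0^1(\Omega)$ when $k=1$, and for all $\varphi\in H^1(\Omega)$ when $k=2$. These gradients lie in the kernel of $M$. Therefore, for $u\in\mathcal D$ and bounded Lipschitz $\chi$,

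$$
\operatorname{div}Mu=0,\qquad\operatorname{div}(\chi F)=\chi\operatorname{div}F+\nabla\chi\cdot F. \tag{3.1}
$$

**Lemma 3.1.** *Let $A\in\mathfrak A$ and $0<h\le\ell$. Consider the space of $v\in\mathcal D$ that vanish outside $\Sigma_{2\ell}$ and satisfy $\operatorname{div}(Av)\in L^2$. On a subspace of codimension at most $C\ell h^{-3}$,*

$$
\|v\|\le Ch\big(\|v\|+\|Mv\|+\|\operatorname{div}(Av)\|\big).
$$

*Proof.* Fix a finite smooth partition of unity on $\overline{\Sigma_{6R}}$. We choose it so that each member $\vartheta$ is supported either in $\Omega$ or in a cylinder where, after a rigid motion, $\Omega$ is the region above the graph of a Lipschitz function $f$. It suffices to bound $w=\vartheta v_k$ for $k=1,2$. By (3.1), the norms of $\operatorname{curl}w$ and $\operatorname{div}(A_kw)$ are controlled by the bracket in the statement.

For a boundary patch, use the map $\Psi(x)=(x',x_3+f(x'))$, whose Jacobian determinant is one. Set

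$$
w'=D\Psi^{\mathsf T}(w\circ\Psi),\qquad A'=D\Psi^{-1}(A_k\circ\Psi)D\Psi^{-\mathsf T}
$$

in the upper half-space. Let $O=\operatorname{diag}(1,1,-1)$. Extend $w'$ to a field $W$ on $\mathbb R^3$ by $W(x)=\pm Ow'(Ox)$, with the minus sign for $k=1$ and the plus sign for $k=2$. Extend $A'$ by $OA'(Ox)O$.

The boundary condition for $k=1$, and the even tangential components for $k=2$, give $W\in H(\operatorname{curl},\mathbb R^3)$. Testing with $\varphi\pm\varphi\circ O$ shows that $G=\operatorname{div}(A'W)$ belongs to $L^2(\mathbb R^3)$: it is the odd or even extension of the transported divergence. The coefficient $A'$ is bounded and uniformly accretive on the support of $W$. All the norms involved change by bounded factors.

The supports of $W$ and $G$ lie in a slab $\{|x'|\le C,\ |x_3|\le C\ell\}$, which is covered by at most $C\ell h^{-3}$ cubes of a grid of mesh size $h$. An interior patch needs no flattening or reflection. It contributes only when $\ell\ge c$, so the same count applies.

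The Helmholtz decomposition in $\mathbb R^3$ gives $W=\nabla\varphi+Z$, with $\varphi\in L^6$ and $Z$ depending linearly on $W$, and

$$
\|\nabla\varphi\|\le\|W\|,\qquad\|\nabla Z\|=\|\operatorname{curl}W\|.
$$

Require the means of $\varphi$ and $Z$ to vanish on each of the cubes. This imposes at most $C\ell h^{-3}$ linear conditions on $v$. Poincaré's inequality on the cubes then yields

$$
c\|W\|^2\le\operatorname{Re}\big(-(G,\varphi)+(A'W,Z)\big)\le Ch\|W\|\big(\|G\|+\|\operatorname{curl}W\|\big).
$$

Summing over the patches and over $k$ proves the lemma. ∎

### 3.2. Holomorphic Factorization

For $A\in\mathfrak A$ and $u\in\mathcal D$, we have $\operatorname{Im}((M_\kappa-iA)u,u)\le-c_*\|u\|^2$. The corresponding estimate holds for the adjoint. Hence

$$
\mathsf R(A)=(M_\kappa-iA)^{-1}:\mathcal H\to\mathcal D
$$

exists, is holomorphic on $\mathfrak A$, and has norm at most $C$.

For $L\ge1$, an *$L$-cutoff* is a Lipschitz function $\chi$ with compact support in $\{\operatorname{dist}(\cdot,\widehat\Gamma)<2\ell\}$ such that $0\le\chi\le1$ and $|\nabla\chi|\le L\kappa$. Given two such functions, define

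$$
\begin{aligned}
\mathsf S_\chi(A)u&=\mathsf R(A)\big[(1-i)\chi Au+C_\chi u\big],&&u\in\mathcal H,\\
\mathsf T_{\chi,\chi'}(A)(w,z)&=\chi\,\mathsf R(A)\big[M_\kappa w-i\chi'M_\kappa z\big],&&w,z\in\mathcal D .
\end{aligned}
$$

On $\mathfrak S_4$ we use the norm $\|X\|_*=\max\{\|X\|,\,N^{-1/4}\|X\|_4\}$.

**Lemma 3.2.** *The maps $\mathsf S_\chi:\mathfrak A\to\mathscr L(\mathcal H,\mathcal D)$ and $\mathsf T_{\chi,\chi'}:\mathfrak A\to\mathfrak S_4(\mathcal D^2,\mathcal H)$ are holomorphic, and*

$$
\|\mathsf S_\chi(A)\|\le CL,\qquad\|\mathsf T_{\chi,\chi'}(A)\|_*\le CL .
$$

*If $\chi'=1$ on $\operatorname{supp}\chi$, and $w,z\in\mathcal D$ satisfy $M_\kappa z=Aw$ a.e. on $\operatorname{supp}\chi'$, then*

$$
\mathsf T_{\chi,\chi'}(A)(\chi'w,z)=\chi w. \tag{3.2}
$$

*Proof.* The bound on $\mathsf S_\chi$, and the holomorphy of both maps in operator norm, follow from the properties of $\mathsf R$.

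Let $\|w\|_\kappa^2+\|z\|_\kappa^2\le1$, and put $v=\mathsf R(A)[M_\kappa w-i\chi'M_\kappa z]$. Then $\|v\|_\kappa\le C$, and the equation for $v$ can be written as

$$
Av=iM_\kappa(w-v)+\chi'M_\kappa z .
$$

By (3.1), $\operatorname{div}(A\chi v)=\nabla\chi\cdot Av+\chi\nabla\chi'\cdot M_\kappa z$. Consequently,

$$
\|\chi v\|+\|M(\chi v)\|+\|\operatorname{div}(A\chi v)\|\le CL\kappa .
$$

By Lemma 3.1, the operator $\mathsf T=\mathsf T_{\chi,\chi'}(A)$ has norm at most $CL\kappa h$ on a subspace of codimension at most $C\ell h^{-3}$, for every $h\le\kappa^{-1}$. The min–max principle gives

$$
\sigma_j(\mathsf T)\le CL\min\{1,(N/j)^{1/3}\},
$$

and hence $\|\mathsf T\|_4^4\le CL^4N$.

Compressions of $\mathsf T$ to increasing finite-dimensional subspaces are holomorphic and uniformly bounded in $\mathfrak S_4$, and they converge in $\mathfrak S_4$ at each $A$. So $\mathsf T$ is holomorphic with values in $\mathfrak S_4$.

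Under the hypotheses of (3.2), the bracket defining $\mathsf T(\chi'w,z)$ equals $(M_\kappa-iA)(\chi'w)$. This proves (3.2). ∎

A *local solution for $A$* is a field $u\in L^2(\Sigma_{2\ell};\mathbb C^6)$ such that $M_\kappa u=Au$ in $\Sigma_{2\ell}$ and $\chi u\in\mathcal D$ for every cutoff $\chi$. We extend it by zero to an element of $\mathcal H$. Every transported total field restricts to a local solution for $A_y$.

For an integer $\mu\ge1$, put $L=3\mu+2$ and $t_k=\ell(1+k/L)$. For $0\le k\le3\mu$, let $\chi_k$ be the function of the distance to $\widehat\Gamma$ that equals one up to $t_k$, vanishes beyond $t_{k+1}$, and is linear in between. These are $L$-cutoffs. They equal one on $\Sigma_\ell$, and $\chi_{k+1}=1$ on $\operatorname{supp}\chi_k$.

**Proposition 3.3.** *For each $\mu\ge1$ there are holomorphic maps $\mathsf S:\mathfrak A\to\mathscr L(\mathcal H,\mathcal D)$ and $\mathsf K_1,\dots,\mathsf K_\mu:\mathfrak A\to\mathfrak S_4(\mathcal H)$ with*

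$$
\|\mathsf S(A)\|\le C\mu,\qquad\|\mathsf K_i(A)\|_*\le C\mu^3,
$$

*where $C$ is independent of $\mu$, such that every local solution $u$ for $A$ satisfies*

$$
\chi_0u=\mathsf S(A)\mathsf K_1(A)\cdots\mathsf K_\mu(A)\,u. \tag{3.3}
$$

*Proof.* Put $\mathsf S=\mathsf S_{\chi_0}$, and define

$$
\mathsf K_i(A)v=\mathsf T_{\chi_{3i-2},\,\chi_{3i-1}}(A)\big(\chi_{3i-1}w,\,w\big),\qquad w=\mathsf S_{\chi_{3i}}(A)v .
$$

Multiplication by an $L$-cutoff has norm at most $CL$ on $\mathcal D$. The bounds and the holomorphy therefore follow from Lemma 3.2.

Let $u$ be a local solution. By (2.2), $(M_\kappa-iA)(\chi u)=(1-i)\chi Au+C_\chi u$. Thus $\mathsf S_\chi(A)v=\chi u$ whenever $v=u$ on $\operatorname{supp}\chi$.

In particular, if $v=u$ on $\operatorname{supp}\chi_{3i}$, then $w=\chi_{3i}u$, and $M_\kappa w=Aw$ a.e. on $\operatorname{supp}\chi_{3i-1}$. By (3.2), $\mathsf K_i(A)v=\chi_{3i-2}u$, which equals $u$ on $\operatorname{supp}\chi_{3i-3}$. Applying this for $i=\mu,\dots,1$, and then applying $\mathsf S(A)$, gives (3.3). ∎

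## 4. Kolmogorov Widths

We now prove the main result. Subsection 4.1 derives the upper bounds from (3.3), and Subsection 4.2 shows that they are sharp. Subsection 4.3 compares them with sparse polynomial approximation.

### 4.1. Upper Bounds

The following lemma finds one space that nearly contains the ranges of a whole family of operators.

**Lemma 4.1.** *Let $F_k$ be compact operators between two Hilbert spaces, and let $w_k>0$ satisfy $\sum_kw_k<\infty$ and $\sum_kw_k^{-1}\|F_k\|^2<\infty$. Put $G=\sum_kw_k^{-1}F_kF_k^*$. There is an orthogonal projection $\Pi$ of rank at most $n$ such that, whenever $|t_k|\le1$,*

$$
\Big\|(I-\Pi)\sum_kt_kF_k\Big\|^2\le\sigma_{n+1}(G)\sum_kw_k .
$$

*Proof.* Let $\Pi$ project onto the first $n$ eigenvectors of $G$. If $\Pi v=0$, the Cauchy–Schwarz inequality gives

$$
\Big(\sum_k\|F_k^*v\|\Big)^2\le(Gv,v)\sum_kw_k\le\sigma_{n+1}(G)\|v\|^2\sum_kw_k .
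$$

Taking adjoints proves the claim. ∎

To state both versions of the result at once, put $s=1/p-1/2$ and

$$
\omega(x)=x^{-s}\quad\text{in general},\qquad\omega(x)=\exp\big(-c\,x^{1/(d+14)}\big)\quad\text{for }d\text{ parameters}.
$$

**Theorem 4.2.** *Let Assumption 2.1 hold. For all $\kappa\ge1$, $\ell\in[\kappa^{-1},3R]$, and $n\ge1$, there are a space $V_n\subset\mathcal D$ of dimension at most $n$ and a cutoff $\chi_0$, equal to one on $\Sigma_\ell$, such that*

$$
\min_{v\in V_n}\|\chi_0u-v\|_\kappa\le C\,\omega\Big(\frac{n}{\kappa^3\ell}\Big)\,\|u\|_{L^2(\Sigma_{2\ell})} \tag{4.1}
$$

*for every $y\in\mathbb U$ and every local solution $u$ for $A_y$.*

*Proof.* By (3.3), it suffices to find $V_n$ such that $F(y)=\mathsf S(A_y)\mathsf K_1(A_y)\cdots\mathsf K_\mu(A_y)$ is within $C\omega(n/N)$, in operator norm, of an operator with range in $V_n$.

*Countably many parameters.* Fix $\mu=\lceil4s\rceil$. Apply Lemma 2.2 to each factor separately, using the norm $\|\cdot\|_*$ for the $\mathsf K_i$, and multiply the expansions. With $\boldsymbol\nu=(\nu^0,\dots,\nu^\mu)$, this gives

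$$
F(y)=\sum_{\boldsymbol\nu}t_{\boldsymbol\nu}(y)F_{\boldsymbol\nu},\qquad|t_{\boldsymbol\nu}(y)|\le1,\qquad F_{\boldsymbol\nu}=\mathsf S_{\nu^0}\mathsf K_{1,\nu^1}\cdots\mathsf K_{\mu,\nu^\mu}.
$$

The numbers $a_{\boldsymbol\nu}=\prod_ia_{\nu^i}$ satisfy $\sum a_{\boldsymbol\nu}^p\le C$. By Hölder's inequality,

$$
\|F_{\boldsymbol\nu}\|\le Ca_{\boldsymbol\nu},\qquad\sum_j\sigma_j(F_{\boldsymbol\nu})^{4/\mu}\le CNa_{\boldsymbol\nu}^{4/\mu}.
$$

Put $q=1/(2s)=p/(2-p)<1$. Since $2q\ge4/\mu$, these two bounds imply

$$
\sum_j\sigma_j(F_{\boldsymbol\nu})^{2q}\le CNa_{\boldsymbol\nu}^{2q}.
$$

Use Lemma 4.1 with the weights $a_{\boldsymbol\nu}^p$. By (1.1), applied to partial sums and passed to the limit,

$$
\operatorname{tr}G^q\le\sum_{\boldsymbol\nu}a_{\boldsymbol\nu}^{-pq}\sum_j\sigma_j(F_{\boldsymbol\nu})^{2q}\le CN\sum_{\boldsymbol\nu}a_{\boldsymbol\nu}^{(2-p)q}=CN\sum_{\boldsymbol\nu}a_{\boldsymbol\nu}^p\le CN .
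$$

Hence $\sigma_{n+1}(G)\le(CN/n)^{2s}$, and (4.1) follows.

*Finitely many parameters.* Now let $\mu$ be arbitrary, and let $\Theta=C\mu^3\ge1$ bound all factors in Proposition 3.3. Apply Lemma 4.1 to the expansion of a single factor $\mathsf K_i$, with weights $a_\nu$. Here

$$
\|G\|_2\le\sum_\nu a_\nu^{-1}\|\mathsf K_{i,\nu}\|_4^2\le C\Theta^2N^{1/2},
$$

so $\sigma_j(G)\le C\Theta^2(N/j)^{1/2}$. We obtain projections $\Pi_i$ of rank at most $C\mu^{12}N$ such that $Q_i=I-\Pi_i$ satisfies $\|Q_i\mathsf K_i(A_y)\|\le1/2$ for all $y$.

Set $\mathsf L_i=\mathsf S(Q_1\mathsf K_1)\cdots(Q_{i-1}\mathsf K_{i-1})$. Telescoping gives

$$
\mathsf S\mathsf K_1\cdots\mathsf K_\mu=\sum_{i=1}^\mu\mathsf L_i\,\Pi_i\mathsf K_i\cdots\mathsf K_\mu+\mathsf L_{\mu+1},\qquad\|\mathsf L_{\mu+1}(A_y)\|\le C\mu2^{-\mu}.
$$

Each $\mathsf L_i$ is holomorphic on $\mathfrak A$ and bounded by $\Theta^i$. For $i\le\mu$, truncate its Legendre expansion at degree $J$ in each variable. This changes the sum by at most $C\mu\Theta^{\mu+1}e^{-cJ}$, which is at most $2^{-\mu}$ for a suitable $J\le C\mu\log(\mu+1)$.

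The truncated sum has its range in the span of the ranges of the operators $\mathsf L_{i,\nu}\Pi_i$. This span is independent of $y$, and its dimension is at most

$$
\mu(J+1)^d\,C\mu^{12}N\le C'\mu^{d+14}N .
$$

Choose the largest $\mu$ for which the right-hand side is at most $n$. If there is none, take $\mu=1$ and $V_n=\{0\}$. In both cases (4.1) follows. ∎

**Remark 4.3.** Section 3 and Theorem 4.2 also hold for $\Omega=\mathbb R^3$, with $\mathcal D=H(\operatorname{curl},\mathbb R^3)^2$ and two-sided layers. In Lemma 3.1 one covers $\Sigma_{2\ell}$ directly by $C\ell h^{-3}$ cubes and omits the reflection. With the constant coefficient $A=I$, this gives a width bound for incident fields.

**Corollary 4.4 (Widths of the EFIE currents).** *For all $\kappa\ge1$ and $n\ge1$, there is a space $W_n\subset\widehat X$ of dimension at most $n$ such that, for every $y\in\mathbb U$ and every incident field,*

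$$
\min_{v\in W_n}|\widehat\jmath_y-v|_\kappa\le C\,\omega(n/\kappa^2)\,\|\widehat u_y\|_{L^2(\Sigma_{2/\kappa})}.
$$

*Proof.* Take $\ell=\kappa^{-1}$ in Theorem 4.2, and let $W_n$ consist of the tangential traces of the magnetic components of $V_n$. This trace map is a contraction from $\mathcal D$ to $(\widehat X,|\cdot|_\kappa)$. ∎

**Remark 4.5.** The right-hand side can be expressed through the current and the data, at the cost of one power of $\kappa$. Extend the minimal lifting of $\widehat\jmath_y$ into $\widehat D$ by the reflections used in Lemma 3.1, and push it forward to a field $v$ on $D_y$. The field $U$ that equals $u_y$ outside $D_y$ and $(0,v)$ inside satisfies $\|(M_\kappa-1)U\|\le C|\widehat\jmath_y|_\kappa$, and $U-u^{\rm inc}$ is outgoing. The free outgoing resolvent of $M$ is bounded on $L^2$ of a ball, uniformly in $\kappa\ge1$ [6, Theorem 1.1]. Therefore

$$
\|\widehat u_y\|_{L^2(\Sigma_{2/\kappa})}\le C\big(\kappa|\widehat\jmath_y|_\kappa+\|u^{\rm inc}\|_{L^2(r_y(\Sigma_{2/\kappa}))}\big).
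$$

### 4.2. Lower Bounds

**Theorem 4.6.** *Let $\widehat D$ be the unit ball, $\ell=\kappa^{-1}$, and $\alpha>1$. There are $c,\kappa_0>0$ such that the following statements hold for $\kappa\ge\kappa_0$.*

1. *If $W\subset\widehat X$ has dimension at most $c\kappa^2$, then some nonzero total field $u$ of the undeformed ball has a current $\widehat\jmath$ with $\operatorname{dist}(\widehat\jmath,W)\ge c\|u\|_{L^2(\Sigma_{2\ell})}$.*

2. *For every $n\ge1$, there is a family (2.1) with $\beta=0$, $r_*=\mathrm{Id}$, and $\|\psi_j\|_{W^{1,\infty}}\le j^{-\alpha}/(2\sum_kk^{-\alpha})$ that has the following property. For every space $V$ of dimension at most $n$, some nonzero transported total field satisfies*

$$
\min_{v\in V}\|\widehat u_y-v\|_{L^2(\Sigma_\ell)}\ge c\min\{1,(\kappa^2/n)^{\alpha-1/2}\}\,\|\widehat u_y\|_{L^2(\Sigma_{2\ell})}.
$$

*Proof.* Write $\rho=|x|$, $e_\rho=x/\rho$, and $\tau=\kappa(\rho-1)$. Let $Y_e$ range over the orthonormal spherical harmonics whose degree $l$ satisfies $\kappa/4\le\lambda_e\le\kappa/2$, where $\lambda_e=\sqrt{l(l+1)}$. Their number $n_\kappa$ is comparable to $\kappa^2$. Put $X_e=\lambda_e^{-1}e_\rho\times\nabla_{\mathbb S^2}Y_e$, and let $w_e$ solve

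$$
w_e''+(\kappa^2-\lambda_e^2\rho^{-2})w_e=0,\qquad w_e(1)=0,\quad w_e'(1)=\kappa .
$$

The fields $u_e=(E_e,H_e)$ given by

$$
E_e=\kappa^{1/2}\frac{w_e}{\rho}X_e,\qquad H_e=\frac{i}{\kappa^{1/2}}\Big(\frac{\lambda_ew_e}{\rho^2}Y_ee_\rho+\frac{w_e'}{\lambda_e\rho}\nabla_{\mathbb S^2}Y_e\Big)
$$

solve Maxwell's equations with the conducting boundary condition. They are total fields, because $w_e$ is a combination of the regular and outgoing Riccati–Bessel functions. Different modes are orthogonal on each sphere.

In the variable $\tau$, the coefficient of the differential equation lies in $[3/4,1]$. On $0\le\tau\le2$ we thus have $|w_e|+\kappa^{-1}|w_e'|\le C$ and, by Sturm comparison, $w_e\ge\sin\tau$. In particular, $\|u_e\|_{L^2(\Sigma_{2\ell})}\le C$.

*Item 1.* The current of $u=\sum\xi_eu_e$ is $\widehat\jmath=i\kappa^{1/2}\sum\xi_eX_e$. Let $\eta$ be a smooth function with $\eta(0)=1$ that vanishes for $\tau\ge1$. The field $v=\eta(\tau)\rho^{-1}\sum\xi_eX_e$ satisfies $\|v\|+\kappa^{-1}\|\operatorname{curl}v\|\le C\kappa^{-1/2}|\xi|$. Green's formula, applied to $v$ and the minimal lifting of $\widehat\jmath$, gives

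$$
\kappa^{1/2}|\xi|^2=\Big|\int_{\widehat\Gamma}\widehat\jmath\cdot\overline v\,ds\Big|\le C\kappa^{1/2}|\xi|\,|\widehat\jmath\,|_\kappa .
$$

Hence $|\widehat\jmath\,|_\kappa\ge c\|u\|_{L^2(\Sigma_{2\ell})}$. If $\dim W<n_\kappa$, we can choose $\xi\ne0$ so that $\widehat\jmath$ is orthogonal to $W$.

*Item 2.* Let $J=\lceil2n/n_\kappa\rceil$. Fix $\phi\in C_0^\infty(0,1)$ equal to one on $[1/4,3/4]$. For a large number $T\ge\kappa$ and a small $c_0>0$, define

$$
\psi_j=c_0j^{-\alpha}(jT)^{-1}\sin(jT\rho)\,\phi(\tau)\,e_\rho\quad(j\le J),\qquad\psi_j=0\quad(j>J).
$$

These fields have the required norms if $c_0$ is small enough, independently of $T$ and $\kappa$. Each $r_y$ is a radial map that fixes the ball and preserves $\Sigma_\ell$ and $\Sigma_{2\ell}$.

Let $h_e=H_e\cdot e_\rho$, so that $\|\phi h_e\|\ge c$. As $T\to\infty$, the radial magnetic component of the transported field $u_e$ equals

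$$
h_e+\sum_{j\le J}y_jg_{e,j}+o(1),\qquad g_{e,j}=c_0j^{-\alpha}\cos(jT\rho)\,\phi\,h_e,
$$

in $L^2(\Sigma_\ell)$, uniformly in $y$. By the Riemann–Lebesgue lemma, the Gram matrix of the $n_\kappa J$ functions $g_{e,j}$ tends to a diagonal matrix. For large $T$, its least eigenvalue is at least $cJ^{-2\alpha}$.

Let $Q$ project onto the orthogonal complement of the radial magnetic components of $V$. Its kernel has dimension at most $n$, so

$$
\sum_{e,j}\|Qg_{e,j}\|^2\ge c\,(n_\kappa J-n)J^{-2\alpha}\ge c\,n_\kappa J^{1-2\alpha}/2 .
$$

Average $\|Q(h_e+\sum_jy_jg_{e,j})\|^2$ over $e$ and over independent signs $y_j=\pm1$. The cross terms vanish, so this quantity is at least $cJ^{1-2\alpha}$ for some $e$ and $y$. The remainder $o(1)$ does not depend on $V$, and we fix $T$ so large that it is negligible. Since $J\le C\max\{1,n/\kappa^2\}$, the claim follows. ∎

The families in item 2 satisfy Assumption 2.1 with uniform data for every $p>1/\alpha$. Thus, at $\ell=\kappa^{-1}$, neither $\kappa^2$ nor the exponent $1/p-1/2$ can be improved in Theorem 4.2. These deformations leave the boundary fixed, so we do not claim that the exponent is optimal for the current alone.

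### 4.3. Comparison with Sparse Polynomial Approximation

**Proposition 4.7.** *Let $\alpha>1$, $\beta=0$, $r_*=\mathrm{Id}$, and $\psi_j=c_0j^{-\alpha}\phi e_3$, where $\phi\in C_0^\infty(B_{R_0})$ equals one near $\overline{\widehat D}$ and $c_0>0$ is small. Let the incident field be a plane wave with direction $e_3$. For the uniform probability measure on $\mathbb U$, every set $\Lambda$ of $n$ multi-indices and all $v_\nu\in\widehat X$ satisfy*

$$
\int_{\mathbb U}\Big|\widehat\jmath_y-\sum_{\nu\in\Lambda}P_\nu(y)v_\nu\Big|_\kappa^2dy\ge\Big(1-n\,(3/4)^{\lfloor(c_0\kappa)^{1/\alpha}\rfloor}\Big)\,|\widehat\jmath_0|_\kappa^2 .
$$

*Proof.* The obstacles are translates of one another, and $\widehat\jmath_y=\widehat\jmath_0\prod_je^{it_jy_j}$ with $t_j=c_0\kappa j^{-\alpha}$. The orthonormal Legendre coefficients of this product are products of one-dimensional coefficients, each of modulus at most one.

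An even Legendre polynomial sees only $\cos(ty)$, and an odd one only $\sin(ty)$. These functions have mean squares $\frac12\pm\frac{\sin2t}{4t}$ on $[-1,1]$, which are at most $3/4$ for $t\ge1$. There are $J=\lfloor(c_0\kappa)^{1/\alpha}\rfloor$ indices with $t_j\ge1$, so every squared coefficient is at most $(3/4)^J$. Parseval's identity completes the proof. ∎

Relative error $1/2$ therefore requires at least $\exp(c\kappa^{1/\alpha})$ polynomial terms for large $\kappa$.

## 5. Rational Surrogates

We now turn the width estimate into a reduced model. Subsection 5.1 bounds its error in terms of the stability constant of the scattering problem. Subsection 5.2 controls that constant outside a set of small measure.

### 5.1. The Minimal Residual Model

Fix $\chi\in C_0^\infty(B_R)$ equal to one near $\overline{B_{R/2}}$. The field $w_y=\widehat u_y-(1-\chi)u^{\rm inc}$ is outgoing and solves

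$$
(M_\kappa-A_y)w_y=f,\qquad f=C_\chi u^{\rm inc}.
$$

It determines both the current and the far field.

Let $\mathcal X$ be the space of outgoing fields that lie locally in $\mathcal D$ and satisfy $M_\kappa v=v$ outside $B_R$, with the norm $\|\cdot\|_{\kappa,\Omega_R}$. This space does not depend on $y$. By Subsection 2.2, the operator $\mathsf B_y=M_\kappa-A_y$ is an isomorphism from $\mathcal X$ onto $L^2(\Omega_R;\mathbb C^6)$, with norm at most $C$. We write

$$
\varrho(y,\kappa)=\|\mathsf B_y^{-1}\|,\qquad\mathcal N_y=\|\widehat u_y\|_{L^2(\Omega_{5R})}+\|u^{\rm inc}\|_{L^2(B_{5R})}.
$$

The function $\varrho(\cdot,\kappa)$ is continuous on $\mathbb U$.

Apply Lemma 2.2 to the identity map, so that $A_y=\sum_\nu P_\nu(y)A_\nu$. After enlarging $a_0$, we may assume that it is the largest $a_\nu$. Let $\Lambda\ni0$ index the $m$ largest $a_\nu$, and put $\mathsf B_y^\Lambda=M_\kappa-\sum_{\nu\in\Lambda}P_\nu(y)A_\nu$. Summing the remaining $a_\nu$ gives

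$$
\|\mathsf B_y-\mathsf B_y^\Lambda\|\le C\omega'(m), \tag{5.1}
$$

where $\omega'(m)=m^{1-1/p}$ in general, by Stechkin's inequality, and $\omega'(m)=\exp(-cm^{1/d})$ for $d$ parameters.

Given $V_n\subset\mathcal X$ with basis $(v_k)$, define the surrogate by

$$
w_y^{n,m}\in\operatorname*{argmin}_{v\in V_n}\|\mathsf B_y^\Lambda v-f\|_{L^2(\Omega_R)}. \tag{5.2}
$$

Its coefficients solve a linear system with matrix entries $(\mathsf B_y^\Lambda v_l,\mathsf B_y^\Lambda v_k)$, which are polynomials in finitely many $y_j$. The right-hand side is independent of $y$, because $\mathsf B_y^\Lambda=M_\kappa-1$ on the support of $f$. The surrogate is thus a rational function of $y$. Once the inner products have been precomputed, its coefficients are obtained in $O(m^2n^2+n^3)$ operations.

**Theorem 5.1.** *There is $C_1>0$ such that, for all $\kappa\ge1$ and $n,m\ge1$, there is a space $V_n$ spanned by at most $n$ solutions $w_y$ with the following properties. Put $\eta=\omega(n/\kappa^3)+\omega'(m)$. For every $y\in\mathbb U$ and every incident field:*

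1. *the minimum in (5.2) is at most $C_1\eta\,\mathcal N_y$;*
2. *if $C_1\eta\varrho(y,\kappa)\le1$, then the minimizer is unique and*

$$
\|w_y-w_y^{n,m}\|_{\kappa,\Omega_R}\le C_1\eta\,\varrho(y,\kappa)\,\mathcal N_y .
$$

*Proof.* Let $\mathcal M$ be the set of all $w_y/\mathcal N_y$, over all parameters and nonzero incident fields. It is bounded by $C$ in the norm $\|\cdot\|_{\kappa,\Omega_R}$. Take $\ell=2R$, so that $\Omega_R\subset\Sigma_\ell$ and $\Sigma_{2\ell}\subset B_{5R}$. Apply Theorem 4.2 to $\widehat u_y$ and Remark 4.3 to $u^{\rm inc}$. The Kolmogorov widths of $\mathcal M$ in this norm are then at most $C\omega(n/\kappa^3)$. In particular, $\mathcal M$ is precompact.

We use [9, Corollary 3.3] for compact subsets of the unit ball of a Hilbert space. If their widths are at most $C_0n^{-\gamma}$ or $C_0e^{-c_0n^\gamma}$, with $C_0\ge1$, then the spaces selected by the weak greedy algorithm satisfy the same bound. The constants $C_0$ and $c_0$ change by factors that depend only on $\gamma$ and the weakness parameter.

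Apply this to the rescaled closure of $\mathcal M$, regarded as a subset of a real Hilbert space. With weakness parameter $1/2$, the elements can be selected from $\mathcal M$ itself. Their complex span $V_n$ lies in $\mathcal X$, and

$$
\operatorname{dist}(w_y,V_n)\le C\omega(n/\kappa^3)\,\mathcal N_y .
$$

Let $v\in V_n$ attain this distance. By (5.1),

$$
\|\mathsf B_y^\Lambda v-f\|\le\|\mathsf B_y^\Lambda(v-w_y)\|+\|(\mathsf B_y^\Lambda-\mathsf B_y)w_y\|\le C\eta\,\mathcal N_y .
$$

This proves item 1.

For $C_1$ large, the hypothesis of item 2 and (5.1) give $\|x\|_{\kappa,\Omega_R}\le2\varrho\|\mathsf B_y^\Lambda x\|$ for all $x\in\mathcal X$. This proves uniqueness. For $x=w_y-w_y^{n,m}$, item 1 and (5.1) give $\|\mathsf B_y^\Lambda x\|\le C\eta\,\mathcal N_y$, which proves the error bound. ∎

### 5.2. Surrogates under Arbitrary Trapping

Let $g(D,\lambda,\rho)$ be the norm, on $L^2(B_\rho\setminus D)$, of the outgoing resolvent at $\lambda$ of the Maxwell operator outside the obstacle $D$. The pullback and a dilation give, respectively,

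$$
\varrho(y,\kappa)\le C\big(1+\kappa\,g(D_y,\kappa,R)\big),\qquad g(tD,\kappa,R)=t\,g(D,t\kappa,R/t). \tag{5.3}
$$

**Lemma 5.2.** *For all $y\in\mathbb U$, $K\ge1$, and $t\ge8$, the set of $\lambda\in[K/2,2K]$ with $g(D_y,\lambda,2R)>t$ has measure at most $CK^3/t$.*

*Proof.* Equip $\mathcal H$ with the uniformly equivalent inner product $(A_y\cdot,\cdot)$. The pullback identifies the physical Maxwell operator unitarily with $\mathsf M=A_y^{-1}M$. Let $\Pi$ be the spectral projection of $\mathsf M$ for $[K/4,4K]$, and let $\mathbb 1$ be the indicator function of $\Omega_{2R}$.

We first prove that

$$
\|\mathbb 1\Pi\|_2^2\le CK^3. \tag{5.4}
$$

Use Section 3 with $\kappa=K$, $\ell=3R$, and $\mu=2$. For $v\in\mathcal H$, put $w=\Pi v$ and $z=K\mathsf M^{-1}\Pi v$. These fields are bounded in $\mathcal D$ by $C\|v\|$, and $M_Kz=A_yw$. By (3.2),

$$
\chi_3w=\mathsf T_{\chi_3,\chi_4}(A_y)(\chi_4w,z),\qquad\chi_0w=\mathsf T_{\chi_0,\chi_1}(A_y)(\chi_1w,\chi_2z).
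$$

The first identity gives $\|\chi_3\Pi\|_4^4\le CK^3$. The fields $\chi_1w$ and $\chi_2z$, and their images under $M_K$, are sums of bounded multipliers applied to $\chi_3\Pi(\mathsf M/K)^kv$ with $k\in\{-1,0,1\}$. So the map $v\mapsto(\chi_1w,\chi_2z)$ also has $\mathfrak S_4$ norm at most $CK^{3/4}$, as an operator into $\mathcal D^2$. The second identity and Hölder's inequality now give (5.4).

For $\operatorname{Im}\xi>0$, the operator $F(\xi)=\mathbb 1\Pi(\mathsf M-\xi)^{-1}\mathbb 1$ has nonnegative imaginary part. By (5.4), $\|F(\xi)\|_1\le CK^3/\operatorname{Im}\xi$. Moreover,

$$
(I-iF/t)^*(I-iF/t)\ge I+F^*F/t^2 .
$$

Therefore $h(\xi)=\log|\det(I-iF(\xi)/t)|$ is harmonic, and

$$
\tfrac12\log\big(1+\|F(\xi)\|^2/t^2\big)\le h(\xi)\le CK^3/(t\operatorname{Im}\xi).
$$

By the Herglotz representation, $h$ is the Poisson integral of a positive measure of mass at most $CK^3/t$. Thus $\int_{\mathbb R}h(\lambda+i\epsilon)\,d\lambda\le CK^3/t$ for all $\epsilon>0$. By Fatou's lemma, the set of $\lambda$ with $\liminf_{\epsilon\to0}\|F(\lambda+i\epsilon)\|>t/2$ has measure at most $CK^3/t$.

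For $\lambda\in[K/2,2K]$, the part of the resolvent on the range of $I-\Pi$ has norm at most $4/K\le t/2$. Limiting absorption gives $g(D_y,\lambda,2R)\le\liminf_{\epsilon\to0}\|F(\lambda+i\epsilon)\|+t/2$, and the lemma follows. ∎

**Corollary 5.3.** *Let $\varepsilon,\theta\in(0,1)$ and $Z=2\kappa^3/(\varepsilon\theta)$. One can choose*

$$
n\le C\kappa^3Z^{1/s},\qquad m\le CZ^{p/(1-p)},
$$

*or, for $d$ parameters,*

$$
n\le C\kappa^3\log^{d+14}Z,\qquad m\le C\log^dZ,
$$

*so that the estimate*

$$
\|w_y-w_y^{n,m}\|_{\kappa,\Omega_R}\le\varepsilon\,\mathcal N_y\quad\text{for all incident fields} \tag{5.5}
$$

*holds in each of the following senses.*

1. *Suppose that $\beta>0$ and that $y_0$ is uniformly distributed and independent of $(y_j)_{j\ge1}$, whose law is arbitrary. Then, for every $\kappa\ge1$, (5.5) holds with probability at least $1-\theta$.*
2. *For every $\beta$, every $y\in\mathbb U$, and every $K\ge1$, (5.5) holds for all $\kappa\in[K,2K]$ outside a set of measure at most $\theta K$.*

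*Proof.* Put $\varrho_*=C_2\kappa^3/\theta$, with $C_2$ large. The stated values of $n$ and $m$ achieve $C_1\eta\varrho_*\le\varepsilon$. By Theorem 5.1, (5.5) then holds whenever $\varrho(y,\kappa)\le\varrho_*$.

Item 2 follows from (5.3) and Lemma 5.2, with $t$ a large multiple of $K^2/\theta$.

For item 1, fix $(y_j)_{j\ge1}$, and let $D$ be the obstacle with $y_0=0$. Then $D_y=(1+\beta y_0)D$, and (5.3) gives

$$
g(D_y,\kappa,R)\le\tfrac32\,g\big(D,(1+\beta y_0)\kappa,2R\big).
$$

The number $(1+\beta y_0)\kappa$ is uniformly distributed on a subinterval of $[\kappa/2,2\kappa]$ of length $2\beta\kappa$. By Lemma 5.2, the conditional probability that $\varrho>\varrho_*$ is at most $\theta$ if $C_2$ is large enough in terms of $\beta$. Integrating over the remaining parameters completes the proof. ∎

For $d$ parameters, the stability constant enters the size of the model only through its logarithm. If $\varrho(y,\kappa)\le\exp(C\kappa^\gamma)$ on $\mathbb U$ for some $\gamma>0$, Theorem 5.1 therefore gives a surrogate of polynomial size that is accurate for every $y$.

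**Remark 5.4.** Theorems 4.2 and 5.1 and Corollary 5.3 also hold for homogeneous penetrable obstacles, including those with whispering gallery modes. Take $\Omega=\mathbb R^3$ as in Remark 4.3. Multiply the two blocks of $A_y$, inside $\widehat D$, by the constant positive permittivity and permeability. Lemma 2.2 and (5.3) are unchanged. Uniqueness follows from Rellich's lemma and the vanishing of the Cauchy data on the interface, so the facts quoted from [21] still apply.

## 6. Concluding Remarks

The size of the holomorphy domain of the solution map limits polynomial surrogates, but it does not limit reduced bases. For Lipschitz families with $\ell^p$-summable deformations, the currents have Kolmogorov widths of order at most $(\kappa^2/n)^{1/p-1/2}$, relative to the near field and regardless of trapping. The minimal residual method inherits the corresponding volume estimate, and its stability can be controlled outside a set of small measure.

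Several questions remain open. We have bounded the size and the evaluation cost of the surrogate, but not the cost of selecting and computing its basis. The exponent $d+14$ has not been optimized, and the best algebraic exponent for the current alone may exceed $1/p-1/2$. Finally, our surrogate uses volume fields. It would be valuable to build one on the boundary spaces of Corollary 4.4, with about $\kappa^2$ unknowns and an assembly cost polynomial in $\kappa$.
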